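\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\oa}{\mathfrak o}
\newcommand{\U}{{\rm U}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\Large\bf The weight basis for representations\\
of even orthogonal Lie algebras without Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of Molev's theorem which provides a weight basis
in every finite-dimensional irreducible representation of $\oa(2n)$, together
with the matrices of the generators. The basis and its normalization are the
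original ones. Yangians and their representations are not used. The basis
property follows from Lagrange interpolation, and the matrix elements are
reduced to a family of scalars determined by the quadratic Casimir element.
An explicit formula is also proved for the patterns at which the original
expression for the generators $F_{k-1,k}$ has a vanishing denominator.
\end{abstract}

\section{Introduction}

The basis found by Gelfand and Tsetlin \cite{gt} for representations of the
orthogonal Lie algebras does not consist of weight vectors. Following his work
on the symplectic case \cite{m:c}, Molev \cite{m:d} constructed a weight basis
adapted to the subalgebras $\g_k=\oa(2k)$ of $\oa(2n)$ and calculated the action
of generators in it; see Proposition~3.4 and Theorem~4.1 of that paper. The odd
orthogonal case is treated in \cite{m:b}, and expositions are given in
\cite{m:s} and \cite[Chapter~9]{m:book}.

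In Molev's proof a twisted Yangian acts on the multiplicity spaces of the
reduction $\g_n\downarrow\g_{n-1}$ by means of the Sklyanin comatrix. These
modules are shown to be irreducible and are identified with tensor products,
which requires an irreducibility criterion for the latter. The action is then
extended to the Yangian of $\mathfrak{gl}(2)$, whose Gelfand--Tsetlin formulas
yield the matrix elements. The multiplicity spaces have also been studied by
other methods. Shtepin \cite{sh} used a non-reductive intermediate subalgebra,
Artamonov \cite{a} used functions on the group, and Molev and Yakimova \cite{my}
produced monomial bases in the symplectic case. However, we know of no earlier
derivation of the formulas of \cite{m:d} which avoids Yangians.

The derivation given here rests on two observations. First, the lowering
operators commute, except that a product of two opposite ones is a value of a
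polynomial $Z(u)$ which commutes with all of them. Interpolation of $Z(u)$ then
shows that Molev's vectors span the representation, and it gives the action of
$F_{k-1,-k}$. Second, the coordinates of a vector in this basis can be read off
by applying monomials in one half of the lowering operators. This reduces the
harder matrix elements to the action of a single operator between
one-dimensional spaces, where the quadratic Casimir element determines the
answer.

Apart from standard highest weight theory, we rely on two classical facts, both
stated below: the existence of the extremal projector, and the orthogonal
branching rule, which serves only to count dimensions. No result of \cite{m:d}
is assumed. The basis vectors, the element $\Phi_{-n,n}$ and the operator
identities of Section~\ref{sec:pre} come from \cite{m:d} and from Zhelobenko's
theory \cite{z}. We deduce these identities from one triangular linear system,
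in the spirit of the characteristic identities of Bracken and Green \cite{bg}.
The passage from them to the formula for $F_{k-1,-k}$ follows \cite{m:d}.
Recurrences for matrix elements obtained by commuting operators are familiar in
type $A$; see \cite[Section~2]{m:b}.

One point in the statement needs care. The formula for $F_{k-1,k}$ in
\cite{m:d} has denominators which vanish on some patterns, and there it cannot
be read literally; see the example at the end. The remark after the main theorem
of \cite{m:b} explains, in type $B$, that such a formula is to be evaluated for
generic parameters and then specialized. We carry out the cancellation and prove
the resulting formula for all patterns.

\section{Notation and preliminary identities}\label{sec:pre}

The Lie algebra $\g_n=\oa(2n)$ is the span of the matrices
$F_{ab}=E_{ab}-E_{-b,-a}$ with $a,b\in\{\pm1,\dots,\pm n\}$, and $\g_k$
corresponds to $|a|,|b|\le k$. A weight $\lambda=(\lambda_1,\dots,\lambda_n)$ is
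{\it dominant\/} if its entries all lie in $\ZZ$ or all lie in $\frac12+\ZZ$,
and $-|\lambda_1|\ge\lambda_2\ge\dots\ge\lambda_n$. The corresponding irreducible
module $V=V(\lambda)$ is generated by a vector $\xi$ with
$F_{ii}\xi=\lambda_i\xi$ and $F_{ab}\xi=0$ for $a<b$. We write $\delta_i$ for the
unit vectors, and put $\delta_{-i}=-\delta_i$ and $\lambda_{-i}=-\lambda_i$ for
any weight $\lambda$.

Let $n\ge2$, $m=n-1$ and $I=\{-m,\dots,-1,1,\dots,m\}$. Let
$\g_m=\n^-\oplus\h\oplus\n^+$ be the triangular decomposition. The subspace of
$V$ killed by $\n^+$ is denoted by $V^+$, and its $\h$-weight subspaces by
$V^+_\mu$. For $a\in I$ and $1\le i\le m$ set
\[
x_a=F_{a,-n},\qquad y_a=F_{an},\qquad h=F_{nn},\qquad
f_i=F_{ii}-i+1,\qquad f_{-i}=-f_i.
\]
On a dominant weight we have $f_a>f_b$ whenever $a<b$ and $a\ne-b$. Each of the
letters $w,w'$ will stand for $x$ or $y$. The $x_a$ commute with each other and
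raise the eigenvalue of $h$ by $1$, the $y_a$ commute with each other and lower
it by $1$, and
\begin{equation}\label{com}
[F_{ab},w_c]=\delta_{bc}w_a-\delta_{a,-c}w_{-b},\qquad
[x_a,y_{-b}]=-F_{ab}-\delta_{ab}h.
\end{equation}
We also need the elements
\[
\Omega_k=\frac14\sum_{|a|,|b|\le k}F_{ab}F_{ba},\qquad
\Phi_{-k,k}=\sum_{i=1}^{k-1}F_{-k,i}F_{ik}.
\]
The Casimir element $\Omega_k$ acts on $\g_k$-highest vectors as
$\gamma_k=\frac12\sum_{i=1}^k\big((F_{ii}-i+1)^2-(i-1)^2\big)$. The element
$\Phi=\Phi_{-n,n}=-\frac12\sum_{a\in I}y_{-a}y_a$ commutes with $\g_m$.

The quotient $M_0=\U(\g_n)/\U(\g_n)\n^+$ is a free right $\U(\h)$-module. Put
$M=M_0\ot_{\U(\h)}R$, where $R$ is the field of fractions of $\U(\h)$, and let
$M^+\subset M$ be the subspace killed by $\n^+$. The {\it extremal projector\/}
$p$ of $\g_m$ \cite{ast,z} is an $R$-linear projection of $M$ onto $M^+$ with
kernel $\n^-M$. The denominators which it introduces are products of factors
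$f_a-f_b+r$ with $a\ne\pm b$ and $r\in\ZZ$. The space $M^+$ is the {\it
transvector algebra\/}; its product satisfies $(pg)z=p(gz)$ for $g\in\U(\g_n)$ and
$z\in M^+$. The subalgebra $M^+\cap M_0$ acts on $V^+$, so that identities in $M$
may be applied to $V^+$ after clearing denominators.

Functions of the $f_a$, of $h$ and of a variable $u$ will always be {\it right\/}
coefficients, even when written on the left. Thus, in an operator identity they
are evaluated on the vector to which the operator is applied.

Define $M$-valued rational functions $w_a(u)$ by the triangular system
\begin{equation}\label{sys}
(u-f_a)\,w_a(u)=w_a+\sum_{b<a}F_{ab}\,w_b(u),\qquad a\in I.
\end{equation}
The poles of $w_a(u)$ are simple and lie among the $f_j$ with $j\le a$. The sum
of its residues is $w_a$. We write $\res_j$ for the residue at $u=f_j$.

\begin{lem}\label{lem:res}
We have $\res_aw_a(u)=pw_a$. Moreover, $w_m(u)$ is killed by $\n^+\cap\g_{m-1}$.
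\end{lem}

\begin{proof}
By \eqref{com} we have $[\Omega_m,w_a]=\sum_{b\in I}F_{ab}w_b-(m-\frac12)w_a$, and
in $M$
\begin{equation}\label{Fw}
\sum_{b\in I}F_{ab}w_b=(f_a+m)\,w_a+\sum_{b<a}F_{ab}w_b.
\end{equation}
Hence the operator $\Delta z=\Omega_mz-z(\gamma_m+\frac12)$ on $M$, which commutes
with $\g_m$, satisfies $\Delta w_a=f_aw_a+\sum_{b<a}F_{ab}w_b$. Induction on $a$
gives $(u-\Delta)w_a(u)=w_a$. The operator $u-\Delta$ is injective on rational
functions, as is seen from the leading term at infinity. If $e\in\n^+$, then
$ew_a=[e,w_a]$ in $M$, and this is a linear combination of the $w_b$ with $b<a$.
So $ew_a(u)$ is the same combination of the $w_b(u)$. This proves the second
claim and shows that $\res_aw_a(u)\in M^+$. By \eqref{sys}, this residue is
congruent to $w_a$ modulo $\n^-M$.
\end{proof}

For $j\in I$ set
\[
A_j=\prod_{a\in I,\ a\ne\pm j}\frac1{f_j-f_a},\qquad
\pi_j=\begin{cases}\ \ \prod_{a<j,\ a\ne-j}(f_j-f_a)&\text{if }j>0,\\[3pt]
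-\prod_{a<j}(f_a-f_j)&\text{if }j<0,\end{cases}
\]
and define $X_j=\pi_j\,px_j$ and $Y_j=\pi_j\,py_j$. We write $W_j$ and $W'_j$ for
the elements attached in this way to $w$ and $w'$. In the notation of \cite{m:d},
for $i>0$,
\[
X_i=z_{i,-n},\qquad X_{-i}=z_{ni},\qquad Y_i=z_{in},\qquad Y_{-i}=z_{-n,i}.
\]
By Lemma~\ref{lem:res}, the denominator of $pw_j$ divides $\prod_{a<j}(f_j-f_a)$.
The factor $f_j-f_{-j}$ is not a denominator of $p$. Therefore
\begin{equation}\label{tri}
W_j\in\pi_jw_j+\sum_{a<j}\U(\n^-)\,w_a\,\U(\h),
\end{equation}
and $W_j$ maps $V^+_\mu$ to $V^+_{\mu+\delta_j}$.

\begin{prop}\label{prop:rel}
For $i,j\in I$ with $i\ne\pm j$ we have $X_iX_j=X_jX_i$ and
\begin{equation}\label{three}
(f_j-f_i+1)\,Y_jX_i=(f_j-f_i)\,X_iY_j+Y_iX_j.
\end{equation}
Furthermore, for every $j\in I$,
\begin{equation}\label{XPhi}
X_jY_j=Y_jX_j,\qquad [X_j,\Phi]=(f_j+h)\,Y_j.
\end{equation}
\end{prop}

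\begin{proof}
Since $p$ kills $\n^-M$, for $b<a$ and $z\in M$ we have
\begin{equation}\label{rule}
p\,w'_cF_{ab}\,z=p\,(\delta_{a,-c}w'_{-b}-\delta_{bc}w'_a)\,z.
\end{equation}
Let $i<j$, $i\ne-j$ and $d=f_i-f_j$. Apply $pw'_j$ to \eqref{sys} with $a=i$, and
then $pw'_i$ to \eqref{sys} with $a=j$. Taking residues, we get
\[
(pw'_j)(pw_i)=p\,w'_jw_i,\qquad (pw'_i)(pw_j)=p\,w'_iw_j+d^{-1}p\,w'_jw_i.
\]
The factor $f_i+f_j$ occurs in both of $\pi_i,\pi_j$ or in neither, while $d$
occurs only in $\pi_j$. So, for some $\kappa\in R$ independent of $w,w'$,
\[
W'_jW_i=\kappa\,(d+1)\,p\,w'_jw_i,\qquad
W'_iW_j=\kappa\,(d\;p\,w'_iw_j+p\,w'_jw_i).
\]
Thus $X_i$ and $X_j$ commute. Next, $p\,[x_i,y_j]=p\,[x_j,y_i]=0$, as these
commutators are root vectors of $\g_m$. With $z=\kappa\,p\,y_ix_j$ and
$z'=\kappa\,p\,y_jx_i$ we obtain
\[
Y_iX_j=dz+z',\quad X_iY_j=dz'+z,\quad Y_jX_i=(d+1)z',\quad X_jY_i=(d+1)z,
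\]
which gives \eqref{three} for both orders of the indices. In the same way
$(pw'_j)(pw_j)=p\,w'_jw_j$, so that $X_j$ commutes with $Y_j$. Finally,
\eqref{com} gives $[x_j,\Phi]=\sum_bF_{jb}y_b+y_j(h-m)$. Apply $p$ and use
\eqref{Fw}.
\end{proof}

Products with opposite indices are handled by the following lemma of linear
algebra. Put $\chi(u)=\prod_{a\in I}(u-f_a)$.

\begin{lem}\label{lem:lin}
Let $t_a,q_a$ be rational functions of $u$ with values in an $R$-vector space,
such that
\begin{equation}\label{lin}
(u-f_a)\,t_a=q_a+\sum_{b<a,\ b\ne-a}t_b,\qquad a\in I,
\end{equation}
and let $T=\sum_at_a$.

{\rm(i)} If all the $q_a$ are regular at $u=f_j$, then
\[
\res_jT=\prod_{a>j,\ a\ne-j}\frac{f_j-f_a+1}{f_j-f_a}\cdot\res_jt_j.
\]

{\rm(ii)} If the $q_a$ are constant and $q_a=q_{-a}$, then $\chi(u)T/2u$ is a
polynomial of degree at most $2m-2$, invariant under $u\mapsto-1-u$.
\end{lem}

\begin{proof}
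For $a>0$ put
\[
s_{-a}=2u\,t_{-a},\quad s_a=(2u+1)t_a+t_{-a},\qquad
r_{-a}=2u\,q_{-a},\quad r_a=(2u+1)q_a-q_{-a}.
\]
Then $\sum_as_a=(2u+1)T$ and $(u-f_a)s_a=r_a+\sum_{b<a}s_b$ for all $a\in I$.
For $a>0$ this is $2u+1$ times equation $a$ of \eqref{lin} minus equation $-a$.
Equivalently,
\[
(u-f_a)\sum_{b\le a}s_b=(u+1-f_a)\sum_{b<a}s_b+r_a.
\]
In case (i), the $t_a$ and $s_a$ with $a<j$ are regular at $f_j$. Hence
$(2f_j+1)\res_jT$ equals $\res_js_j$ times the product of
$(f_j-f_a+1)/(f_j-f_a)$ over all $a>j$. This is the claim, because for $j<0$ the
factor with $a=-j$ is $(2f_j+1)/2f_j$. In case (ii) we have $r_a=2uq_a$, and the
recurrence gives
\[
(2u+1)\,\frac{\chi(u)T}{2u}=\sum_aH_a(u)\,q_a,\qquad
H_a(u)=\prod_{b<a}(u-f_b)\prod_{b>a}(u+1-f_b).
\]
Since $H_a(-1-u)=-H_{-a}(u)$, the sum changes sign under $u\mapsto-1-u$. It is
therefore $2u+1$ times an invariant polynomial.
\end{proof}

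\begin{prop}\label{prop:Z}
There is a polynomial $Z(u)=Z(1-u)$ of degree at most $2m-2$, whose coefficients
lie in $M^+$ and commute with $\h$, with all the $X_j$ and with each other, such
that
\begin{equation}\label{XX}
X_jX_{-j}=Z(f_j),\qquad j\in I.
\end{equation}
In addition,
\begin{equation}\label{cas}
\sum_{j\in I}A_j\,Y_{-j}X_j=\Omega_n-\Omega_m-\tfrac12h^2-mh.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{sys} and \eqref{rule}, the functions $t_a=p\,w'_{-a}w_a(u)$ satisfy
\eqref{lin} with $q_a=p\,w'_{-a}w_a$. The definition of $\pi_{\pm j}$ gives
\[
W'_{-j}W_j=-\prod_{a>j,\ a\ne-j}(f_j-f_a+1)\prod_{a<j,\ a\ne-j}(f_j-f_a)\cdot
\res_jt_j,
\]
and so Lemma~\ref{lem:lin}(i) reads
\begin{equation}\label{resT}
\res_jT=-A_j\,W'_{-j}W_j.
\end{equation}
For $w'=y$ and $w=x$, summation over $j$ shows that the left side of \eqref{cas}
is $-\sum_ay_{-a}x_a$. This equals the right side by \eqref{com}.

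For $w'=w=x$, Lemma~\ref{lem:lin}(ii) allows us to define $Z$ by
\begin{equation}\label{TZ}
T=-2u\,Z(-u)/\chi(u).
\end{equation}
Then \eqref{resT} becomes \eqref{XX}. The commutator $[Z(u),X_j]$ is a polynomial
in $u(u-1)$ of degree less than $m$. It vanishes at $u=f_i$ for $i\ne\pm j$, that
is, at $2m-2$ distinct values of $u(u-1)$. So it is zero if $m\ge2$. If $m=1$,
then $Z=X_1X_{-1}=X_{-1}X_1$, with the same conclusion. Finally, by
interpolation,
\begin{equation}\label{Zint}
Z(u)=\sum_{i=1}^mX_iX_{-i}\prod_{a=1,\ a\ne i}^m
\frac{(u-f_a)(u+f_a-1)}{(f_i-f_a)(f_i+f_a-1)},
\end{equation}
so the coefficients of $Z(u)$ commute with each other.
\end{proof}

The denominators in \eqref{Zint} do not vanish on dominant weights, so $Z(u)$
acts on $V^+$ and has the same properties there. By \eqref{XX}, it is the
polynomial denoted by $Z_{n,-n}(u-\frac12)$ in \cite{m:d}.

In the next statement a prime refers to the pair $\g_m\supset\g_{m-1}$. Thus
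$x'_a=F_{a,-m}$ and $X'_a$ are defined for $|a|<m$. We also put $X'_{-m}=1$ and
$X'_m=Z'(f_m)$, where $Z'=0$ if $m=1$.

\begin{prop}\label{prop:exp}
In $M$ we have $\ w_m=\sum_{j\in I}\sgn(j)\,A_j\,X'_{-j}W_j$.
\end{prop}

\begin{proof}
We show that the $j$th term is $\res_jw_m(u)$. For $j=m$ this is
Lemma~\ref{lem:res}, and if $m=1$ there is no other pole. Let $m\ge2$ and $j<m$.
The projector $p'$ of $\g_{m-1}$ also acts on $M$, and it fixes $w_m(u)$. Applying
it to \eqref{sys} with $a=m$, we get
\[
(f_j-f_m)\res_jw_m(u)=-\res_jT,\qquad T=\sum_{|a|<m}t_a,\quad
t_a=p'x'_{-a}w_a(u).
\]
These $t_a$ satisfy the system \eqref{lin} of rank $m-1$, with
\[
q_a=p'x'_{-a}w_a+(u+f_m)^{-1}\,p'x'_{-a}x'_aw_{-m}.
\]
If $|j|<m$, the calculation which led to \eqref{resT} gives
$\res_jT=-A'_j\pi'_j\,X'_{-j}\,pw_j$. The claim follows because
$A'_j=(f_j^2-f_m^2)A_j$ and $\pi_j=\sgn(j)(f_j+f_m)\pi'_j$. If $j=-m$, only the
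second term of $q_a$ contributes to the residue. Since $w_{-m}=-W_{-m}$ commutes
with $\g_{m-1}$, formula \eqref{TZ} in rank $m-1$ gives
$\res_{-m}T=-2f_mA_{-m}Z'(f_m)W_{-m}$, as required.
\end{proof}

\section{Construction of the basis vectors}\label{sec:bas}

Let $\nu$ and $\mu$ be $m$-tuples with entries in $\lambda_1+\ZZ$, and put
$\mu_n=-\infty$. The pair $(\nu,\mu)$ is called {\it admissible\/} if
\begin{alignat}{2}
\nu_i&\ge\beta_i:=\max\{\lambda_{i+1},\mu_{i+1}\},\qquad&&i=1,\dots,m,\label{low}\\
\nu_{|j|}&\le\min\{\lambda_j,\mu_j\},&&j=-1,1,2,\dots,m.\label{up}
\end{alignat}
The branching rules for $\oa(2n)\downarrow\oa(2n-1)\downarrow\oa(2n-2)$
\cite[Section~8.1]{gw} say that $\dim V^+_\mu$ is the number of $\nu$ for which
$(\nu,\mu)$ is admissible.

Write $l_i=\lambda_i-i+1$, $l_{-i}=-l_i$, $c_i=\nu_i-i+1$ and
$\nu_0=\max\{\lambda_1,\mu_1\}$. From now on, sums and products without
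indicated range are taken over $1,\dots,m$. For any pair satisfying \eqref{low}
define
\[
\Xi_{\lambda\nu\mu}=\prod_iX_{-i}^{\nu_{i-1}-\mu_i}X_i^{\nu_{i-1}-\lambda_i}
\cdot\prod_{q=l_n+1}^{c_m-1}Z(q),\qquad
\xi_{\nu\mu}=\Xi_{\lambda\nu\mu}\,\xi\in V^+_\mu.
\]
We use the symbols $f_j$ and $h$ also for the eigenvalues on this vector. Each
$X_j$ raises $h$ by $1$ and $Z(q)$ raises it by $2$, so
\begin{equation}\label{h}
h=2\sum_{i=0}^m\nu_i-\sum_{i=1}^n\lambda_i-\sum_{i=1}^m\mu_i.
\end{equation}
We have
\begin{equation}\label{step}
Z(c_i)\,\xi_{\nu\mu}=\xi_{\nu+\delta_i,\mu}.
\end{equation}
This is clear for $i=m$. For $i<m$, increasing $\nu_i$ inserts the factor
$X_{-i-1}X_{i+1}=Z(f_{i+1}+1)$ at a place where $f_{i+1}=c_i-1$.

\begin{lem}\label{lem:van}
If \eqref{low} holds and \eqref{up} fails, then $\xi_{\nu\mu}=0$.
\end{lem}

\begin{proof}
Suppose that $\nu_i>\alpha=\min\{\lambda_j,\mu_j\}$, where $j\ge-1$ and $i=|j|$. By
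\eqref{step}, it is enough to show that $\xi_{\beta\mu}$ is killed by the product
$\prod_{s=\beta_i}^{\alpha}Z(s-i+1)$, which has $r=\max\{0,\alpha-\beta_i+1\}$
factors. The monomial $\Xi_{\lambda\beta\mu}$ contains no opposite factors. So we
may order its factors in such a way that at some stage the $j$th coordinate of
the weight is $\alpha$ and, if $i<m$, the $(i+1)$th coordinate is $\beta_i$. Apply
the product at this stage. By \eqref{XX} it acts as $X_j^rX_{-j}^r$. After
$X_{-j}^r$ is applied, the $j$th coordinate is less than $\beta_i$. Such a weight
does not occur in $V^+$: for $i<m$ it is not dominant, and for $i=m$ it has a
coordinate of absolute value greater than $|\lambda_n|$.
\end{proof}

Put $N_\nu=\prod_{i<j}(1-c_i-c_j)!$. Define $\zeta_{\nu\mu}=N_\nu\xi_{\nu\mu}$ for
admissible pairs and $\zeta_{\nu\mu}=0$ for all other pairs. Set
\[
B_i(u)=\prod_{a\ne i}\frac{(u+c_a)(u-c_a+1)}{c_a-c_i}.
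\]
For an admissible pair we have $0\ge c_1>\dots>c_m$, so the numbers $c_i(c_i-1)$
are distinct, and we can interpolate $Z(u)$ at the points $c_i$. Using
\eqref{step}, Lemma~\ref{lem:van} and the equality
$N_\nu/N_{\nu+\delta_i}=B_i(c_i-1)$, we find
\begin{equation}\label{Zact}
Z(u+1)\,\zeta_{\nu\mu}=\sum_iB_i(u)\,\zeta_{\nu+\delta_i,\mu}.
\end{equation}

\begin{prop}\label{prop:bas}
The vectors $\zeta_{\nu\mu}$ with admissible $(\nu,\mu)$ form a basis of $V^+$.
\end{prop}

\begin{proof}
Let $E\subset V^+$ be the span of all monomials in the $X_j$ applied to $\xi$.
Since $\pi_j\ne0$ on dominant weights, \eqref{tri} and induction on $j$ give
$x_jE\subset\U(\n^-)E$. Hence $\U(\n^-)E$ is stable under $\n^-$ and the $x_j$,
and so it equals $V$. As $V^+\cap\n^-V=0$, we get $E=V^+$.

By cancelling opposite factors with the use of \eqref{XX}, we can write any
monomial applied to $\xi$ as a product of values of $Z(u)$ applied to some
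$\xi_{\beta\mu}$. By Lemma~\ref{lem:van} and \eqref{Zact}, it lies in the span of
the $\zeta_{\nu\mu}$. Thus these vectors span $V^+$, and their number is
$\dim V^+$.
\end{proof}

Call an index $j$ {\it plain for $\mu$ relative to $\lambda$\/} if either
$j\le-2$, or $j=\pm1$ and $\mu_j\ge\lambda_j$.

\begin{prop}\label{prop:X}
Let $(\nu,\mu)$ be admissible.

{\rm(i)} For $j\in I$,
\[
X_j\,\zeta_{\nu\mu}=\begin{cases}
\zeta_{\nu,\mu+\delta_j}&\text{if $j$ is plain for $\mu$ relative to $\lambda$},\\[2pt]
\sum_iB_i(f_j)\,\zeta_{\nu+\delta_i,\mu+\delta_j}&\text{otherwise}.\end{cases}
\]

{\rm(ii)} Let $j\in I\cup\{\pm n\}$ and let $\lambda+\delta_j$ be dominant. Mark
the vectors of $V(\lambda+\delta_j)$ by a tilde, and put $X_{-n}=1$, $X_n=Z(l_n)$.
Then
\[
N_\nu\,\Xi_{\lambda\nu\mu}X_{-j}\,\wt\xi=\begin{cases}
\wt\zeta_{\nu\mu}&\text{if $j$ is plain for $\lambda$ relative to $\mu$},\\[2pt]
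\sum_iB_i(l_j)\,\wt\zeta_{\nu+\delta_i,\mu}&\text{otherwise}.\end{cases}
\]
\end{prop}

\begin{proof}
The plain cases follow at once from the definition of $\Xi$ and
Lemma~\ref{lem:van}. Consider the other case of (i). If $(\nu,\mu+\delta_j)$ is
admissible, then
\[
X_j\zeta_{\nu\mu}=X_jX_{-j}\zeta_{\nu,\mu+\delta_j}=Z(f_j+1)\,\zeta_{\nu,\mu+\delta_j},
\]
and \eqref{Zact} applies. If not, then $j\ge2$ and $f_j+1=c_{j-1}$. In this case
$X_j\xi_{\nu\mu}=\xi_{\nu+\delta_{j-1},\mu+\delta_j}$, which is the claim, since
$B_i(f_j)=0$ for $i\ne j-1$.

Similarly, in (ii), if $(\nu,\mu)$ is admissible for $\lambda+\delta_j$, then the
left side is $Z(l_j+1)\wt\zeta_{\nu\mu}$. If not, then $j\ge2$, $l_j+1=c_{j-1}$ and
$\Xi_{\lambda\nu\mu}X_{-j}=\Xi_{\lambda+\delta_j,\nu+\delta_{j-1},\mu}$.
\end{proof}

A {\it pattern\/} $\Lambda$ consists of rows
$\lambda^{(k)}=(\lambda_{k1},\dots,\lambda_{kk})$ for $1\le k\le n$ and
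$\nu^{(k)}=(\lambda'_{k1},\dots,\lambda'_{kk})$ for $1\le k<n$, such that
$\lambda^{(n)}=\lambda$ and each pair $(\nu^{(k-1)},\lambda^{(k-1)})$ is admissible
for $\lambda^{(k)}$. Let $\Theta_k$ be the operator $N_\nu\Xi_{\lambda\nu\mu}$
formed for $\g_k\supset\g_{k-1}$ from these three rows, and set
\[
\zeta_\Lambda=\Theta_2\,\Theta_3\cdots\Theta_n\,\xi.
\]
These are the vectors of \cite{m:d}, with the same normalization.
Proposition~\ref{prop:bas} and induction on $n$ give the following.

\begin{cor}\label{cor:bas}
The vectors $\zeta_\Lambda$ form a basis of $V(\lambda)$.\qed
\end{cor}

\section{Formulas for the matrix elements}

Our main task is to find the action of $\Phi$. We use \eqref{three} only in the
following form: if $\eta\in V^+$ is a weight vector, $X_{-k}\eta=0$ and $i\in I$,
$i\ne\pm k$, then
\begin{equation}\label{pass}
(f_i+f_k-1)\,Y_{-k}X_i\,\eta=(f_i+f_k)\,X_iY_{-k}\,\eta.
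\end{equation}

We begin with the vectors $\omega_\nu=\zeta_{\nu\nu}$, where $\nu$ runs over the box
\[
\Pi:\qquad-|\lambda_1|\ge\nu_1\ge\lambda_2\ge\nu_2\ge\dots\ge\nu_m\ge\lambda_n.
\]
By \eqref{h}, $\omega_\nu$ spans the eigenspace of $h$ in $V^+_\nu$ with the largest
eigenvalue. In particular, it is killed by $Z(u)$. Proposition~\ref{prop:X}(i)
shows that $X_{-k}\omega_\nu=0$ for $k>0$, that $X_k\omega_\nu=0$ if $k\ge2$ and
$\nu_k=\lambda_k$, and that
\begin{equation}\label{Xom}
X_k\,\omega_\nu=B_k(c_k)\,\omega_{\nu+\delta_k}\ne0\qquad\text{if }\nu+\delta_k\in\Pi.
\end{equation}
Put $L(u)=(u+l_1)(u-l_2)\cdots(u-l_n)$.

\begin{lem}\label{lem:om}
If $\nu$ and $\nu-\delta_k$ lie in $\Pi$, where $k>0$, then
\[
Y_{-k}\,\omega_\nu=-L(c_k-1)\prod_{a\ne k}\frac{c_a-c_k+1}{c_k-c_a}\;
\omega_{\nu-\delta_k}.
\]
\end{lem}

\begin{proof}
For every $\nu\in\Pi$ we have $Y_{-k}X_k\omega_\nu=e_k(\nu)\omega_\nu$ for a scalar
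$e_k(\nu)$. The vector $\eta=X_k\omega_\nu$ is killed by $X_{-k}$, by \eqref{XX}. So
\eqref{pass} and \eqref{Xom} give
$(c_i+c_k)\,e_k(\nu+\delta_i)=(c_i+c_k+1)\,e_k(\nu)$ for positive $i\ne k$ with
$\nu+\delta_i\in\Pi$. Hence we can write
\[
e_k(\nu)=\big(\varepsilon_k(c_k)-L(c_k)\big)\prod_{a\ne k}(c_k+c_a),
\]
where $\varepsilon_k$ is a function of $c_k$ alone. Now apply \eqref{cas} to
$\omega_\nu$:
\[
\sum_k\frac{\varepsilon_k(c_k)-L(c_k)}{\prod_{a\ne k}(c_k-c_a)}
=\frac12\Big(\sum_{a=1}^nl_a^2-\sum_ac_a^2-(h+m)^2\Big).
\]
Here $h+m=\sum_ac_a+l_1-l_2-\dots-l_n$. So the right side is minus the
coefficient of $u^{-1}$ in the expansion of $L(u)/\prod_a(u-c_a)$ at infinity, and
the residue theorem leaves
\[
\sum_k\frac{\varepsilon_k(c_k)}{\prod_{a\ne k}(c_k-c_a)}=0.
\]
We know that $\varepsilon_k(l_k)=0$ for $k\ge2$. Taking $c_a=l_a$ for all $a\ge2$
shows that $\varepsilon_1=0$. Taking $c_a=l_a$ for all $a\ne1,k$ then shows that
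$\varepsilon_k=0$. It remains to use \eqref{Xom} with $\nu$ replaced by
$\nu-\delta_k$.
\end{proof}

Given an admissible pair $(\nu,\mu)$, let $S$ be the list of $2m+1$ numbers
\[
\min\{l_1,f_1\},\quad\min\{l_{-1},f_{-1}\},\quad l_2,\dots,l_n,\quad f_2,\dots,f_m,
\]
and put
\[
P(u)=\prod_{s\in S}(u-1-s),\qquad C_k=\frac{P(c_k)}{\prod_{a\ne k}(c_a-c_k)}.
\]

\begin{prop}\label{prop:Phi}
We have $\ \Phi\,\zeta_{\nu\mu}=\sum_k(h-c_k)\,C_k\,\zeta_{\nu-\delta_k,\mu}$.
\end{prop}

\begin{proof}
The automorphism of $\g_n$ which exchanges the indices $1$ and $-1$ sends
$X_{\pm1}$ to $(-1)^mX_{\mp1}$ and fixes the other $X_j$, as well as $Z(u)$, $\Phi$
and $h$. Twisting by it changes the signs of $\lambda_1$ and $\mu_1$, preserves $P$,
and multiplies $\zeta_{\nu\mu}$ by a sign independent of $\nu$. So we may assume
that $\mu_1\le\lambda_1$. Then $P(u)=L(u-1)\prod_i(u-1-f_i)$.

Write $|\nu|=\nu_1+\dots+\nu_m$. By \eqref{h} we have
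$\Phi\zeta_{\nu\mu}=\sum_\sigma\varphi_\sigma\zeta_{\sigma\mu}$, summed over admissible
$(\sigma,\mu)$ with $|\sigma|=|\nu|-1$. Fix such a $\sigma$ and put
$D_\sigma=\prod_iX_{-i}^{\mu_i-\sigma_i}$. For admissible $(\tau,\mu)$ we have
$D_\sigma\zeta_{\tau\mu}=\zeta_{\tau\sigma}$, which vanishes unless $\tau_i\le\sigma_i$
for all $i$. Thus $D_\sigma$ singles out one coefficient:
\[
D_\sigma\,\Phi\,\zeta_{\nu\mu}=\varphi_\sigma\,\omega_\sigma.
\]
Choose $k$ with $\sigma_k<\nu_k$ and let $r=\mu_k-\sigma_k$. Then
$X_{-k}^r\zeta_{\nu\mu}=0$, and \eqref{XPhi} gives
\[
X_{-k}^r\,\Phi\,\zeta_{\nu\mu}=r\,(h-f_k+r-1)\,Y_{-k}X_{-k}^{r-1}\zeta_{\nu\mu}.
\]
This is zero unless $\sigma_k=\nu_k-1$. In that case the scalar in front is
$(f_k-c_k+1)(h-c_k)$.

The vector to the right of $Y_{-k}$ is killed by $X_{-k}$. So by \eqref{pass} we
can move the remaining factors $X_{-i}$ of $D_\sigma$ through $Y_{-k}$ one at a
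time. Each contributes $(s-c_k+1)/(s-c_k)$, where $s$ is the current value of
$f_i$. Here $s\ne c_k$, because all weights between $\sigma$ and $\mu$ are dominant.
We arrive at a multiple of $Y_{-k}\zeta_{\nu,\sigma+\delta_k}$, which vanishes unless
$\sigma=\nu-\delta_k$. For this $\sigma$ the products telescope:
\[
\varphi_\sigma\,\omega_\sigma=(f_k-c_k+1)(h-c_k)
\prod_{i\ne k}\frac{f_i-c_k+1}{c_i-c_k+1}\;Y_{-k}\,\omega_\nu.
\]
Lemma~\ref{lem:om} now gives $\varphi_\sigma=(h-c_k)C_k$.
\end{proof}

By \eqref{XPhi}, this determines $Y_j\zeta_{\nu\mu}$ whenever $f_j+h\ne0$. The next
proposition is needed only to remove that restriction.

\begin{prop}\label{prop:Y}
Let $(\nu,\mu)$ be admissible, $j\in I$ and $f=f_j$. If $j$ is plain for $\mu$
relative to $\lambda$, then $Q(u)=P(u)/(u-1+f)$ is a polynomial and
\[
Y_j\,\zeta_{\nu\mu}=-\sum_k\frac{Q(c_k)}{\prod_{a\ne k}(c_a-c_k)}\,
\zeta_{\nu-\delta_k,\mu+\delta_j}.
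\]
Otherwise, $Q(u)=P(u)/(u-1-f)$ is a polynomial, all the numbers $f+c_a-1$ are
negative, and
\[
Y_j\,\zeta_{\nu\mu}=-\sum_k\frac{C_k}{f+c_k-1}\,X_j\,\zeta_{\nu-\delta_k,\mu}
-Q(1-f)\prod_a\frac{f-c_a+1}{f+c_a-1}\;\zeta_{\nu,\mu+\delta_j}.
\]
\end{prop}

\begin{proof}
In the plain case $S$ contains $-f$, and passing to $\mu+\delta_j$ replaces this
entry by $-f-1$. In the other case $S$ contains $f$, which is replaced by $f+1$;
also $f\le|f_1|\le-c_a$.

For an integer $t\ge0$, subtract $it$ from $\nu_i$, $\lambda_{i+1}$ and $\mu_{i+1}$
for each $i\ge1$. This affects neither \eqref{low} nor plainness. Suppose first
that $t$ is large. Then $f+h\ne0$, the numbers $1-f,c_1,\dots,c_m$ are far apart
in the non-plain case, and \eqref{up} holds for all pairs met below. A pair
violating \eqref{low} occurs in Propositions~\ref{prop:X}(i) and \ref{prop:Phi}
only with coefficient zero. So we may calculate $[X_j,\Phi]\zeta_{\nu\mu}$ by
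composing those formulas without regard to admissibility. In the plain case the
claim follows from \eqref{XPhi} and the identity
\begin{equation}\label{id}
(h-c_k)(f+c_k-1)-(h+1-c_k)(f+c_k)=-(f+h).
\end{equation}

In the other case put $\alpha_{ik}=C_k\cdot B_i(f)|_{\nu-\delta_k}$ and
$\alpha'_{ik}=B_i(f)\cdot C_k|_{\nu+\delta_i,\mu+\delta_j}$. Then
\begin{align*}
C_k\,X_j\,\zeta_{\nu-\delta_k,\mu}&=\sum_i\alpha_{ik}\,
\zeta_{\nu+\delta_i-\delta_k,\mu+\delta_j},\\
\Phi X_j\,\zeta_{\nu\mu}&=\sum_{i,k}(h+1-c_k-\delta_{ik})\,\alpha'_{ik}\,
\zeta_{\nu+\delta_i-\delta_k,\mu+\delta_j}.
\end{align*}
For $i\ne k$ the definitions give $\alpha'_{ik}=\rho_k\alpha_{ik}$, where
$\rho_k=(f+c_k)/(f+c_k-1)$. Therefore
\[
\Phi X_j\,\zeta_{\nu\mu}=\sum_k(h+1-c_k)\,\rho_k\,C_k\,X_j\,\zeta_{\nu-\delta_k,\mu}
+\theta\,\zeta_{\nu,\mu+\delta_j},
\]
where $-\theta$ is the sum over $k$ of $(h+1-c_k)\rho_k\alpha_{kk}$ and
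$-(h-c_k)\alpha'_{kk}$. These two numbers are the residues at $c_k$ and $c_k+1$ of
\[
G(u)=\frac{h+1-u}{u+f-1}\;Q(u)\prod_a\frac{(f+c_a)(f-c_a+1)}{(u-c_a)(u-c_a-1)}.
\]
Formula \eqref{h} can be written as $h=2\sum_ac_a-\sum_{s\in S}s-m$. It says that
the $2m+1$ roots of $(h+1-u)Q(u)$ have the same sum as the $2m+1$ roots of the
denominator. So $G$ has no residue at infinity, and $\theta$ is its residue at
$1-f$:
\[
\theta=(f+h)\,Q(1-f)\prod_a\frac{f-c_a+1}{f+c_a-1}.
\]
Together with \eqref{id} and \eqref{XPhi}, this proves the claim for large $t$.

We now return to $t=0$. Discard the terms violating \eqref{low} and divide by
$N_\nu$. By \eqref{tri}, \eqref{Zint} and Lemma~\ref{lem:van}, for every $t\ge0$ the
difference of the two sides is $K(t)\xi_t$. Here $\xi_t$ is the highest vector, and
$K(t)$ is a linear combination of fixed elements of $\U(\g_n)$ whose coefficients
are rational in $t$ and regular at all integers $t\ge0$. For any $g\in\U(\g_n)$ the
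coefficient of $\xi_t$ in $gK(t)\xi_t$ is a function of the same kind, by the
Poincar\'e--Birkhoff--Witt theorem. It vanishes for large $t$, and hence at $t=0$.
Thus $K(0)\xi$ generates a proper submodule of $V$, and so it is zero.
\end{proof}

We pass from $V^+$ to $V$. Adding $\delta_{ki}$ or $\delta'_{ki}$ to a pattern will
mean increasing $\lambda_{ki}$ or $\lambda'_{ki}$ by $1$, with
$\delta_{k,-i}=-\delta_{ki}$. Arrays which are not patterns label the zero vector.
Put $\lambda_{01}=-\infty$ and
\[
l_{ki}=\lambda_{ki}-i+1,\qquad l'_{ki}=\lambda'_{ki}-i+1,\qquad
\lambda'_{k-1,0}=\max\{\lambda_{k1},\lambda_{k-1,1}\}.
\]
For $\g_k\supset\g_{k-1}$ the quantities $A_{\pm i}$, $B_i(u)$ and $C_i$ become
\begin{align*}
A_{ki}&=\prod_{a=1,\ a\ne i}^{k-1}\frac1{l_{k-1,i}^2-l_{k-1,a}^2},\qquad
B_{ki}(u)=\prod_{a=1,\ a\ne i}^{k-1}
\frac{(u+l'_{k-1,a})(u-l'_{k-1,a}+1)}{l'_{k-1,a}-l'_{k-1,i}},\\
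C_{ki}&=(\lambda'_{k-1,0}+l'_{k-1,i}-1)
\big(\min\{\lambda_{k1},\lambda_{k-1,1}\}-l'_{k-1,i}+1\big)\\
&\qquad\times\frac{\prod_{a=2}^k(l_{ka}-l'_{k-1,i}+1)
\prod_{a=2}^{k-1}(l_{k-1,a}-l'_{k-1,i}+1)}
{\prod_{a=1,\ a\ne i}^{k-1}(l'_{k-1,a}-l'_{k-1,i})}.
\end{align*}

Identify $V$ with $\bigoplus_\mu V^+_\mu\ot V(\mu)$, where $V(\mu)$ is the irreducible
$\g_m$-module. Then $\zeta_\Lambda=\zeta_{\nu\mu}\ot\zeta_\Gamma$, where $\Gamma$ is the
part of $\Lambda$ with top row $\mu$. For $v\in V^+_\mu$ we have
$v\ot\zeta_\Gamma=\Theta_2\cdots\Theta_mv$. By \eqref{tri} and \eqref{Zint}, this
operator is expressed in terms of $\g_{m-1}$ and the $x'_a$, all of which commute
with $w_m$. Hence Proposition~\ref{prop:exp} and Proposition~\ref{prop:X}(ii), the
latter applied to $\g_m$, give
\begin{equation}\label{fin}
w_m\,\zeta_\Lambda=\sum_{j\in I}\sgn(j)\,A_j\;W_j\,\zeta_{\nu\mu}\ot\zeta_\Gamma^{(j)}.
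\end{equation}
Here $\zeta_\Gamma^{(j)}=\zeta_{\Gamma+\delta_{mj}}$ if $j$ is plain for $\mu$ relative to
$\lambda^{(m-1)}$, and otherwise
\[
\zeta_\Gamma^{(j)}=\sum_{b=1}^{m-1}B_{mb}(f_j)\,\zeta_{\Gamma+\delta_{mj}+\delta'_{m-1,b}}.
\]
With Propositions~\ref{prop:X}(i) and \ref{prop:Y}, formula \eqref{fin} gives all
matrix elements of $x_m=F_{n-1,-n}$ and $y_m=F_{n-1,n}$.

To state the result in the form of \cite{m:d}, put
\[
\zeta^\pm_\Lambda(k,i)=\sum_{a=1}^{k-1}\sum_{b=1}^{k-2}
B_{ka}(\pm l_{k-1,i})\,B_{k-1,b}(\pm l_{k-1,i})\,
\zeta_{\Lambda+\delta'_{k-1,a}\pm\delta_{k-1,i}+\delta'_{k-2,b}},
\]
except that in the following cases a summation is left out, together with its
factor $B$ and its shift $\delta'$. For $i\ge2$, both summations are left out of
$\zeta^-_\Lambda(k,i)$. For $i=1$, the summation over $a$ is left out if
$\pm\lambda_{k-1,1}\ge\pm\lambda_{k1}$, and that over $b$ if
$\pm\lambda_{k-1,1}\ge\pm\lambda_{k-2,1}$. Since $B_{ki}(-u)=B_{ki}(u-1)$, these are
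the vectors listed case by case in \cite[Theorem~4.1]{m:d}. Define an operator
$\Phi_{k-1,-k}(u)$ by
\[
\Phi_{k-1,-k}(u)\,\zeta_\Lambda=\sum_{i=1}^{k-1}A_{ki}
\left(\frac{\zeta^+_\Lambda(k,i)}{u+l_{k-1,i}+h_k}
-\frac{\zeta^-_\Lambda(k,i)}{u-l_{k-1,i}+h_k}\right),
\]
where
\[
h_k=2\sum_{i=1}^k\lambda'_{k-1,i-1}-\sum_{i=1}^k\lambda_{ki}
-\sum_{i=1}^{k-1}\lambda_{k-1,i}.
\]
In \cite{m:d} the number $h_k$ is written as $F_{kk}-1$ here and as $F_{kk}+2$ in
\eqref{T3} below, with $F_{kk}$ acting on the resulting vector.

\begin{thm}\label{thm:main}
The vectors $\zeta_\Lambda$ form a basis of $V(\lambda)$, in which
$F_{kk}\,\zeta_\Lambda=h_k\,\zeta_\Lambda$ for $1\le k\le n$. For $2\le k\le n$ we have
\begin{align}
F_{k-1,-k}\,\zeta_\Lambda&=\sum_{i=1}^{k-1}A_{ki}
\big(\zeta^+_\Lambda(k,i)-\zeta^-_\Lambda(k,i)\big),\label{T2}\\
\Phi_{-k,k}\,\zeta_\Lambda&=\sum_{i=1}^{k-1}C_{ki}\,(h_k-l'_{k-1,i})\,
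\zeta_{\Lambda-\delta'_{k-1,i}},\label{T3}\\
F_{k-1,k}\,\zeta_\Lambda&=\Big[\Phi_{k-1,-k}(u+2)\,\Phi_{-k,k}
-\Phi_{-k,k}\,\Phi_{k-1,-k}(u)\Big]_{u=0}\,\zeta_\Lambda.\label{T4}
\end{align}
Relation \eqref{T4} holds as written if none of the denominators
$h_k\pm l_{k-1,i}$ vanishes. It holds for every pattern after these denominators
are cancelled, the result being formula \eqref{fin} for $\g_k$ with $W_j=Y_j$
given by Proposition~\ref{prop:Y}.
\end{thm}

\begin{proof}
The basis property is Corollary~\ref{cor:bas}. On passing to the $\g_k$-module
generated by $\Theta_{k+1}\cdots\Theta_n\xi$, we may assume that $k=n$. Since $h$ and
$\Phi$ commute with $\g_m$, their action is given by \eqref{h} and
Proposition~\ref{prop:Phi}. Formula \eqref{T2} is \eqref{fin} with $w=x$, combined
with Proposition~\ref{prop:X}(i). Finally, $\Phi$ acts on the first tensor factor
only, preserves $\mu$ and lowers $h$ by $2$. So the expression in brackets in
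\eqref{T4} takes $\zeta_\Lambda$ to
\[
\sum_{j\in I}\frac{\sgn(j)\,A_j}{u+f_j+h}\,[X_j,\Phi]\,\zeta_{\nu\mu}\ot\zeta_\Gamma^{(j)}
=\sum_{j\in I}\frac{f_j+h}{u+f_j+h}\,\sgn(j)\,A_j\;
Y_j\,\zeta_{\nu\mu}\ot\zeta_\Gamma^{(j)},
\]
by \eqref{XPhi}. Comparison with \eqref{fin} for $w=y$ completes the proof.
\end{proof}

\noindent{\it Example.}
For $n=2$ we have $X_{-1}=F_{21}$ and $Y_{-1}=F_{-2,1}$. So
Propositions~\ref{prop:X}(i) and \ref{prop:Y}, applied to $\g_2$, also give the
action of these two elements in any $V(\lambda)$. Together with the $F_{k-1,\pm k}$
they generate $\g_n$.

Now take $\lambda=(1,-1)$. The basis is $\xi$, $F_{21}\xi$, $F_{21}^2\xi$, and both
$\Phi_{-2,2}$ and $f_1+h$ act as zero. The bracket in \eqref{T4} is then the zero
operator for all $u\ne0$, although $F_{12}\ne0$. Thus the cancellation has to
precede the substitution of the pattern. For $\nu_1=-1$, $\mu_1=0$ and $j=1$ we have
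$Q(u)=u(u+1)$, and Proposition~\ref{prop:Y} gives the correct value
$F_{12}F_{21}\xi=2\xi$.

\begin{thebibliography}{99}

\bibitem{a} D.~V.~Artamonov, {\it A problem of restriction
$g_n\downarrow g_{n-1}$ for Lie algebras of series $A,B,C,D$}, arXiv:1609.01635.

\bibitem{ast} R.~M.~Asherova, Yu.~F.~Smirnov and V.~N.~Tolstoy, {\it Projection
operators for simple Lie groups}, Theor. Math. Phys. {\bf 8} (1971), 813--825.

\bibitem{bg} A.~J.~Bracken and H.~S.~Green, {\it Vector operators and a polynomial
identity for $SO(n)$}, J. Math. Phys. {\bf 12} (1971), 2099--2106.

\bibitem{gt} I.~M.~Gelfand and M.~L.~Tsetlin, {\it Finite-dimensional
representations of groups of orthogonal matrices}, Dokl. Akad. Nauk SSSR {\bf 71}
(1950), 1017--1020.

\bibitem{gw} R.~Goodman and N.~R.~Wallach, {\it Symmetry, Representations, and
Invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{m:c} A.~I.~Molev, {\it A basis for representations of symplectic Lie
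algebras}, Comm. Math. Phys. {\bf 201} (1999), 591--618.

\bibitem{m:d} A.~I.~Molev, {\it A weight basis for representations of even
orthogonal Lie algebras}, Adv. Stud. Pure Math. {\bf 28} (2000), 221--240;
arXiv:math/9902060.

\bibitem{m:b} A.~I.~Molev, {\it Weight bases of Gelfand--Tsetlin type for
representations of classical Lie algebras}, J. Phys. A {\bf 33} (2000);
arXiv:math/9909034.

\bibitem{m:s} A.~I.~Molev, {\it Gelfand--Tsetlin bases for classical Lie algebras},
in: Handbook of Algebra, Vol.~4, Elsevier, 2006; arXiv:math/0211289.

\bibitem{m:book} A.~I.~Molev, {\it Yangians and Classical Lie Algebras},
Mathematical Surveys and Monographs 143, Amer. Math. Soc., 2007.

\bibitem{my} A.~Molev and O.~Yakimova, {\it Monomial bases and branching rules},
arXiv:1812.03698.

\bibitem{sh} V.~V.~Shtepin, {\it The intermediate Lie algebra
$\mathfrak d_{n-1/2}$, the weight scheme and finite-dimensional representations
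with highest weight}, Izv. Math. {\bf 68} (2004), 375--404.

\bibitem{z} D.~P.~Zhelobenko, {\it An introduction to the theory of $S$-algebras
over reductive Lie algebras}, in: Representations of Lie Groups and Related
Topics, Gordon and Breach, 1990, 155--221.

\end{thebibliography}

\end{document}
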